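\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform rectifiability without corona decompositions]
{Uniform rectifiability in Heisenberg groups\\ without corona decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"assler, Pinamonti, and Zambanini proved that a $k$-regular set in $\mathbb H^n$, $1\le k\le n$, has big pieces of Lipschitz images if it satisfies a geometric lemma for projection $\beta$-numbers and a weak geometric lemma for horizontal $\beta$-numbers. We give a short, self-contained proof of this theorem, in its bi-Lipschitz form. A random coloring selects the big piece, and a composition of averaged projections maps it into a $k$-plane.
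\end{abstract}
\maketitle

\section{Introduction}\label{s:Intro}

The subject of this note is the passage from multiscale flatness to uniform rectifiability for sets of dimension $k\le n$ in the Heisenberg group $\Hn$. In Euclidean spaces, David and Semmes \cite{DS91} showed that a Carleson condition on the $\beta$-numbers of a regular set forces the set to have \emph{big pieces of Lipschitz images (BPLI)}. Hahlomaa \cite{Hah} carried this implication over to $\Hn$, with $\beta$-numbers that measure the distance to horizontal planes. F\"assler, Pinamonti, and Zambanini \cite{FPZ} then found that square summability is needed only for the projection of the set to $\R^{2n}$.

\subsection*{A sufficient condition for BPLI}
Our purpose is to give an elementary proof of their main result, \cite[Theorem 1.1]{FPZ}.

\begin{theorem}[F\"assler, Pinamonti, Zambanini]\label{t:Main}
Let $1\le k\le n$ be integers, and suppose that a $k$-regular set $E\subset\Hn$ satisfies $\mathrm{GLem}(\beta_{1,\pi,A(2n,k)},2)$ and $\mathrm{WGL}(\beta_{\infty,\mathcal V_k})$. Then $E$ has big pieces of bi-Lipschitz images of subsets of $\R^k$. In particular, $E$ has BPLI.
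\end{theorem}

The terminology is that of \cite{FPZ}, and it is recalled in Definitions \ref{d:Regular}--\ref{d:GLem}. The constants in the conclusion depend only on $n$, $k$, and the constants in the hypotheses.

\subsection*{Connections with earlier proofs}
The proof in \cite{FPZ}, like those in \cite{DS91,Hah}, builds a corona decomposition. The dyadic cubes are organized into stopping time trees, and a Whitney construction attaches a Lipschitz function to each tree. The $\beta$-number estimates are transferred to this function, and Calder\'on's reproducing formula is used to show that there are not too many trees. Finally, BPLI is deduced from the corona decomposition by a theorem of Bate, Hyde, and Schul \cite[Theorem B]{BHS}. We know of no other route to Theorem \ref{t:Main} in the literature. The sequel \cite{CFZ} proves that the two hypotheses are necessary for a corona decomposition by intrinsic Lipschitz graphs, and it relies on \cite{FPZ} for their sufficiency.

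None of these steps occurs below, and no result on rectifiability or on parametrizations is quoted. Our tools are volume counting, linear algebra, Chebyshev's inequality, and the theorems of Fubini and Tychonoff. On the other hand, we do not recover the corona decompositions of \cite{FPZ}, which are of interest in their own right.

\subsection*{The idea of the proof}
By Chebyshev's inequality, each ball contains a large subset $G$ of $E$ on which the sum over all scales of the squared projection $\beta$-numbers is bounded, and whose points have boundedly many bad scales. A random choice, made independently at each scale, yields a large set $F\subset G$ such that near each point of $F$, and at each scale, one of two things happens. Either the approximating planes are close to one another, or $F$ consists of a single small cluster. The projection $\pi:\Hn\to\R^{2n}$ is bi-Lipschitz on $F$.

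We then flatten $\pi(F)$, beginning at the finest scale and ending at the coarsest. At each scale the points are moved by an average of the orthogonal projections onto the nearby planes, except that a small cluster is moved rigidly. A rigid motion does not change distances, so the bad scales cost nothing. In the other case, the difference of two points is almost parallel to the planes, and it is changed by small vectors normal to them. Its length therefore changes by a factor $1+O(\beta^2)$, and the product of these factors is bounded above and below.

\subsection*{Connections with other constructions}
Averaged projections are the standard tool in Reifenberg-type theorems. The fact that they distort distances only to second order underlies the parametrizations of Toro \cite{To} and of David and Toro \cite{DT}, and the squash lemma of Naber and Valtorta \cite{NV}. The closest relative of our Euclidean statement, Theorem \ref{t:Embedding}, is \cite[Theorem 1.21]{DT}. That theorem produces a bi-Lipschitz homeomorphism of the whole space, but it does not allow bad scales, and its proof constructs a sequence of approximating surfaces. Projections are composed from fine to coarse scales, between approximating manifolds, in the proof of the classical Reifenberg theorem in \cite{Na}. Our selection of $F$ is a randomized variant of the coding argument of Jones \cite{Jo}; see also \cite{DS93}. Comparisons of planes like Lemma \ref{l:Planes} are classical; see \cite[Section 5]{DS91}.

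The simplification comes from two observations. First, when the maps are composed from fine to coarse scales, it is enough to follow two points, so no surface has to be constructed. Second, the coding argument isolates the bad scales so well that a single composition can run through all of them, so no stopping time or gluing is needed.

\medskip

\textbf{Structure of the paper.} Section \ref{s:Prelim} fixes the notation. In Section \ref{s:Quant} we state the hypotheses of Theorem \ref{t:Main} and find the set $G$. In Section \ref{s:BigPieces} we select $F$ and reduce Theorem \ref{t:Main} to a Euclidean embedding theorem, which is proved in Section \ref{s:Embedding}.

\section{Preliminaries}\label{s:Prelim}

\subsection{Notation}
The relation $a\lesssim b$ means that $a\le Cb$, where the dependence of $C$ is specified in each section, and $a\sim b$ means $a\lesssim b\lesssim a$. All balls are closed. Balls in $\R^m$ are written $B^m(z,r)$, and $\dist$ always refers to the Euclidean distance.

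Let $A(m,k)$ be the set of affine $k$-planes in $\R^m$. For an affine plane $W$, let $P_W$ be the orthogonal projection onto $W$, and set
\[
N_W(z):=z-P_W(z).
\]
The map $N_W$ is affine and $|N_W(z)|=\dist(z,W)$. Its linear part $L_W$ is the orthogonal projection onto the space of vectors normal to $W$. For $x\in\R^m$ and $r>0$ we use the metric
\[
\Delta_{x,r}(W,W'):=\sup_{z\in\R^m}\frac{|N_W(z)-N_{W'}(z)|}{r+|z-x|}
\]
on $A(m,k)$. Letting $z$ tend to infinity along rays, and using the triangle inequality, respectively, we obtain
\begin{equation}\label{eq:Delta}
\|L_W-L_{W'}\|\le\Delta_{x,r}(W,W')\qquad\text{and}\qquad
\Delta_{x',r}\le\Big(1+\frac{|x-x'|}{r}\Big)\Delta_{x,r}.
\end{equation}

\subsection{Heisenberg groups}
The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[
(z,t)\cdot(z',t')=(z+z',t+t'+\omega(z,z')),\qquad
\omega(z,z')=\tfrac12\sum_{i=1}^n(z_iz'_{n+i}-z_{n+i}z'_i).
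\]
It carries the Kor\'anyi metric $d(x,y)=\|y^{-1}\cdot x\|$, where $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$. Balls $B(x,r)$, diameters, and the Hausdorff measure $\mathcal H^k$ in $\Hn$ refer to $d$. The projection $\pi:\Hn\to\R^{2n}$, $\pi(z,t)=z$, is $1$-Lipschitz.

A \emph{horizontal $k$-plane} is a set $x\cdot(V_I\times\{0\})$, where $x\in\Hn$ and $V_I$ is a $k$-dimensional subspace of $\R^{2n}$ on which $\omega$ vanishes. These planes form the family $\mathcal V_k$. If $w,w'\in V\in\mathcal V_k$, then the group law gives $d(w,w')=|\pi(w)-\pi(w')|$. By the triangle inequality,
\begin{equation}\label{eq:Horizontal}
d(u,u')\le|\pi(u)-\pi(u')|+2d(u,V)+2d(u',V),\qquad u,u'\in\Hn,\ V\in\mathcal V_k.
\end{equation}
We need nothing else about the geometry of $\Hn$.

\section{Quantitative notions of rectifiability}\label{s:Quant}

\subsection{Big pieces}

\begin{definition}[Regular sets]\label{d:Regular}
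A closed set $E\subset\Hn$ is \emph{$k$-regular} with constant $C_E$ if the measure $\mu:=\mathcal H^k|_E$ satisfies $C_E^{-1}r^k\le\mu(B(x,r))\le C_Er^k$ for all $x\in E$ and all finite $r$ with $0<r\le\diam(E)$.
\end{definition}

The upper bound then holds for every $r>0$.

\begin{definition}[Big pieces]\label{d:BP}
A $k$-regular set $E$ has \emph{big pieces of (bi-)Lipschitz images of subsets of $\R^k$} if there are $c,L>0$ with the following property. For all $x_0\in E$ and $0<R<\diam(E)$, there is an $L$-(bi-)Lipschitz map $f$ from a set $A\subset B^k(0,R)$ into $\Hn$ such that $\mu(B(x_0,R)\cap f(A))\ge cR^k$.
\end{definition}

\subsection{Geometric lemmas}
The hypotheses of Theorem \ref{t:Main} refer to a system of dyadic cubes $\mathcal D=\bigcup_i\mathcal D_i$ on $E$; see \cite{Ch} and \cite[Section 3.2]{FPZ}. We use only the following of its defining properties. Each $\mathcal D_i$ is a partition of $E$ into Borel sets, two cubes that meet are nested, and there are constants $0<\varrho<1<D$ such that
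\[
D^{-1}\varrho^i\le\diam(Q)\le D\varrho^i\quad\text{and}\quad\mu(Q)\ge D^{-1}\varrho^{ik},\qquad Q\in\mathcal D_i.
\]
The range of $i$ includes all integers with $\varrho^i\le\diam(E)$. For $\lambda>1$, let
\[
\lambda Q:=\{x\in E:d(x,Q)\le(\lambda-1)\diam(Q)\}.
\]

\begin{definition}[Horizontal and projection $\beta$-numbers]\label{d:Beta}
For $Q\in\mathcal D$ and $\lambda>1$, set
\begin{align*}
\beta_{\infty,\mathcal V_k}(\lambda Q)&:=\inf_{V\in\mathcal V_k}\ \sup_{u\in\lambda Q}\frac{d(u,V)}{\diam(\lambda Q)},\\
\beta_{1,\pi,A(2n,k)}(\lambda Q)&:=\inf_{W\in A(2n,k)}\frac1{\mu(\lambda Q)}\int_{\lambda Q}\frac{\dist(\pi(u),W)}{\diam(\lambda Q)}\,d\mu(u).
\end{align*}
We abbreviate these numbers to $\beta_\infty(\lambda Q)$ and $\beta_\pi(\lambda Q)$.
\end{definition}

\begin{definition}[Geometric lemmas]\label{d:GLem}
The set $E$ satisfies $\mathrm{GLem}(\beta_{1,\pi,A(2n,k)},2)$ if, for some $\lambda>1$ and $C<\infty$,
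\begin{equation}\label{eq:GLem}
\sum_{Q\in\mathcal D,\ Q\subset Q_0}\beta_\pi(\lambda Q)^2\mu(Q)\le C\mu(Q_0),\qquad Q_0\in\mathcal D.
\end{equation}
It satisfies $\mathrm{WGL}(\beta_{\infty,\mathcal V_k})$ if, for all $\eta>0$ and $\lambda>1$, there is $C(\eta,\lambda)<\infty$ such that
\begin{equation}\label{eq:WGL}
\sum_{Q\in\mathcal D,\ Q\subset Q_0,\ \beta_\infty(\lambda Q)>\eta}\mu(Q)\le C(\eta,\lambda)\mu(Q_0),\qquad Q_0\in\mathcal D.
\end{equation}
\end{definition}

Until the end of Section \ref{s:BigPieces}, the set $E$ is as in Theorem \ref{t:Main}, the number $\lambda$ is as in \eqref{eq:GLem}, and implicit constants depend only on $n,k,C_E,\varrho,D,\lambda$. The two geometric lemmas enter the proof only through the following pointwise statement.

\begin{lemma}\label{l:Chebyshev}
For every $\varepsilon>0$ there is $M_0<\infty$ with the following property. Let $x_0\in E$, $0<R<\diam(E)$, and $r_j:=10^{-j}R$ for $j\ge0$. Then there are a Borel set $G\subset E\cap B(x_0,R)$ and Borel functions $\alpha_j:G\to[0,\infty)$ such that
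\[
\diam(G)\le R,\qquad\mu(G)\gtrsim R^k,\qquad\sum_{j\ge0}\alpha_j^2\le M_0\ \text{ on }G,
\]
and such that, whenever $\alpha_j(x)<1$,
\begin{gather}
\inf_{W\in A(2n,k)}\int_{B(x,10^4r_j)}\dist(\pi(u),W)\,d\mu(u)\lesssim\alpha_j(x)\,r_j^{k+1},\label{eq:Flat}\\
d(u,u')\le|\pi(u)-\pi(u')|+\varepsilon r_j\quad\text{for all }u,u'\in E\cap B(x,10^4r_j).\label{eq:AlmostIsom}
\end{gather}
\end{lemma}

\begin{proof}
For $x\in E$ and $0<s\le R$, let $Q(x,s)$ be the cube of $\mathcal D_i$ containing $x$, where $i$ is the least integer with $D\varrho^i\le s$. With $\kappa:=\varrho D^{-2}$, we have $\kappa s\le\diam(Q(x,s))\le s$ and $\mu(Q(x,s))\gtrsim s^k$. Put
\[
Q_0:=Q(x_0,R)\qquad\text{and}\qquad s_j:=\frac{10^4r_j}{\kappa(\lambda-1)}.
\]
If $x\in Q_0$ and $s_j<\kappa R$, then the cube $Q=Q(x,s_j)$ satisfies
\begin{equation}\label{eq:BallCube}
Q\subset Q_0,\qquad E\cap B(x,10^4r_j)\subset\lambda Q,\qquad\diam(\lambda Q)\le C_0r_j,\qquad\mu(\lambda Q)\lesssim r_j^k,
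\end{equation}
with a constant $C_0\lesssim1$. For $Q\in\mathcal D$, let $\alpha(Q):=\beta_\pi(\lambda Q)$ if $\beta_\infty(\lambda Q)\le\varepsilon/(4C_0)$, and $\alpha(Q):=1$ otherwise. For $x\in Q_0$, let $\alpha_j(x):=\alpha(Q(x,s_j))$ if $s_j<\kappa R$, and $\alpha_j(x):=1$ for the boundedly many other $j$. If $\alpha_j(x)<1$, then \eqref{eq:Flat} follows from \eqref{eq:BallCube}, and \eqref{eq:AlmostIsom} follows from \eqref{eq:BallCube} and \eqref{eq:Horizontal}.

Since $\diam(Q(x,s_j))\sim r_j$, a given cube equals $Q(x,s_j)$ for boundedly many $j$. Hence
\[
\int_{Q_0}\sum_{j\ge0}\alpha_j^2\,d\mu\lesssim\mu(Q_0)+\sum_{Q\in\mathcal D,\ Q\subset Q_0}\alpha(Q)^2\mu(Q).
\]
By \eqref{eq:GLem}, and \eqref{eq:WGL} with $\eta=\varepsilon/(4C_0)$, the integral is at most $\frac12M_0\,\mu(Q_0)$ for some $M_0$ independent of $x_0$ and $R$. By Chebyshev's inequality, the set $G:=\{x\in Q_0:\sum_j\alpha_j(x)^2\le M_0\}$ has measure at least $\frac12\mu(Q_0)$.
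\end{proof}

\section{From geometric lemmas to big pieces}\label{s:BigPieces}

We will deduce Theorem \ref{t:Main} from the following Euclidean statement, which involves no measure.

\begin{theorem}\label{t:Embedding}
For integers $1\le k<m$ there is $\delta=\delta(m)\in(0,1)$ with the following property. Let $0<R<\infty$, $r_j:=10^{-j}R$, and let $F\subset\R^m$ have diameter at most $R$. Suppose that for all $x\in F$ and $j\ge0$ we are given a number $a_j(x)\ge0$ and a plane $W_j(x)\in A(m,k)$ with $\dist(x,W_j(x))\le r_j$. Assume that, for all $x,y\in F$:
\begin{enumerate}
\item[(i)] $\sum_{j\ge0}a_j(x)^2\le M$;
\item[(ii)] if $a_j(x)\le\delta$, $|x-y|\le1000r_j$, and $i\in\{j,j+1\}$, then $\Delta_{x,r_j}(W_j(x),W_i(y))\le a_j(x)$;
\item[(iii)] if $r_{j+1}<|x-y|\le1000r_j$, then $a_j(x)\le\delta$ or $a_j(y)\le\delta$.
\end{enumerate}
Then there is a $\Lambda$-bi-Lipschitz map from $F$ into $\R^k$, where $\Lambda$ depends only on $m$ and $M$.
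\end{theorem}

Its proof is given in Section \ref{s:Embedding}. The next two lemmas will provide conditions (ii) and (iii).

\subsection{Comparing planes}
Where $\pi$ is almost an isometry, the projection of $E$ cannot concentrate near a $(k-1)$-plane. It therefore determines its approximating $k$-plane.

\begin{lemma}\label{l:Planes}
There is $\varepsilon=\varepsilon(k,C_E)\in(0,\frac1{20}]$ with the following property. Let $B=E\cap B(y,r)$, where $y\in E$ and $0<r<\diam(E)$, and assume that $d(u,u')\le|\pi(u)-\pi(u')|+\varepsilon r$ for all $u,u'\in B$. Then, for all $W,W'\in A(2n,k)$,
\[
\Delta_{\pi(y),r}(W,W')\lesssim b:=r^{-k-1}\int_B\big[\dist(\pi(u),W)+\dist(\pi(u),W')\big]\,d\mu(u).
\]
\end{lemma}

\begin{proof}
Let $H\subset\R^{2n}$ be an affine $(k-1)$-plane, and let $B':=\{u\in B:\dist(\pi(u),H)\le\varepsilon r\}$. The set $P_H(\pi(B'))$ lies in a ball of radius $r$ in $H$, so it splits into at most $C(k)\varepsilon^{1-k}$ parts of diameter at most $\varepsilon r$. Two points $u,u'\in B'$ that are mapped to the same part satisfy $|\pi(u)-\pi(u')|\le3\varepsilon r$, and hence $d(u,u')\le4\varepsilon r$. Thus $\mu(B')\le C(k)C_E4^k\varepsilon r^k$. We fix $\varepsilon$ so small that this is at most $\frac12C_E^{-1}r^k\le\frac12\mu(B)$. Then, for every such $H$,
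\begin{equation}\label{eq:NonDeg}
\int_B\dist(\pi(u),H)\,d\mu(u)\gtrsim r^{k+1}.
\end{equation}

Let $e$ be a unit vector normal to $W'$, and let $\theta:=|e-L_We|\le1$. We claim that $\theta\lesssim b$, and we may assume $\theta>0$. The affine function $h(z):=\langle e,N_{W'}(z)\rangle$ has gradient $e$, so the gradient of $h|_W$ has length $\theta$. Hence $H:=W\cap\{h=0\}$ is a $(k-1)$-plane, and $|h|=\theta\dist(\cdot,H)$ on $W$. For every $z\in\R^{2n}$ it follows that
\[
\theta\dist(z,H)\le\dist(z,W)+|h(P_W(z))|\le2\dist(z,W)+\dist(z,W').
\]
Taking $z=\pi(u)$, integrating over $B$, and using \eqref{eq:NonDeg}, we obtain the claim.

Thus $\|(I-L_W)L_{W'}\|\lesssim b$. Exchanging the planes and taking adjoints gives $\|L_W(I-L_{W'})\|\lesssim b$. The difference of these two operators is $L_{W'}-L_W$, so $\|L_W-L_{W'}\|\lesssim b$. Finally, by the definition of $b$, some $u\in B$ satisfies $|N_W(\pi(u))|+|N_{W'}(\pi(u))|\lesssim br$. Therefore
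\[
|N_W(z)-N_{W'}(z)|\lesssim br+b|z-\pi(u)|\le2b\,(r+|z-\pi(y)|),\qquad z\in\R^{2n}.\qedhere
\]
\end{proof}

\subsection{Isolating the bad scales}
In the next lemma, $Z_j$ plays the role of the set of points at which the scale $r_j$ is bad.

\begin{lemma}\label{l:Coloring}
There is $K=K(k,C_E)\in\mathbb N$ with the following property. Let $0<R<\diam(E)$ and $r_j:=10^{-j}R$. Let $G\subset E$ be a bounded Borel set, and let $Z_0,Z_1,\ldots$ be Borel subsets of $G$ such that each point lies in at most $M_1$ of them. Then there is a Borel set $F\subset G$ with $\mu(F)\ge K^{-M_1}\mu(G)$ such that, for all $x,y\in F$ and $j\ge0$,
\begin{equation}\label{eq:Gap}
r_{j+1}<d(x,y)\le2000r_j\quad\Longrightarrow\quad x\notin Z_j\ \text{ or }\ y\notin Z_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, and let $Y$ be a maximal subset of $G$ with mutual distances greater than $r_{j+1}/2$. By regularity, $Y$ is finite, and each ball $B(p,2001r_j)$ with $p\in Y$ contains at most $K=K(k,C_E)$ points of $Y$. We can therefore color the points of $Y$, one after another, with the colors $1,\ldots,K$ so that distinct points at distance at most $2001r_j$ get different colors. For $x\in G$, let $\chi_j(x)$ be the color of the first point of $Y$ in $B(x,r_{j+1}/2)$. Then $\chi_j$ is a Borel function, and $\chi_j(x)\ne\chi_j(y)$ whenever $r_{j+1}<d(x,y)\le2000r_j$.

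Now choose colors $\xi_0,\xi_1,\ldots$ independently and uniformly at random, and put
\[
F:=\{x\in G:\chi_j(x)=\xi_j\text{ for every $j$ such that }x\in Z_j\}.
\]
Every such set satisfies \eqref{eq:Gap}. Each $x\in G$ belongs to $F$ with probability at least $K^{-M_1}$. By Fubini's theorem, some choice of colors gives $\mu(F)\ge K^{-M_1}\mu(G)$.
\end{proof}

\subsection{Finding the big piece}

\begin{proof}[Proof of Theorem \ref{t:Main} assuming Theorem \ref{t:Embedding}]
Let $\varepsilon$ be given by Lemma \ref{l:Planes}, and $\delta$ by Theorem \ref{t:Embedding} with $m=2n$. Fix $x_0\in E$ and $0<R<\diam(E)$, and take $M_0$, $r_j$, $G$, and $\alpha_j$ from Lemma \ref{l:Chebyshev}.

We first choose the planes. For $x\in G$ and $j\ge0$, let $W_j(x)$ minimize
\[
\mathcal E_{x,j}(W):=\int_{B(x,3000r_j)}\dist(\pi(u),W)\,d\mu(u)
\]
over the compact family of planes $W\in A(2n,k)$ with $\dist(\pi(x),W)\le r_j$. For any other plane $W$, the integrand is at least $r_j/2$ on $B(x,r_j/2)$, so that $\mathcal E_{x,j}(W)\gtrsim r_j^{k+1}\gtrsim\mathcal E_{x,j}(W_j(x))$. Hence
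\begin{equation}\label{eq:AlmostMin}
\mathcal E_{x,j}(W_j(x))\lesssim\inf_{W\in A(2n,k)}\mathcal E_{x,j}(W).
\end{equation}
Suppose that $x,y\in G$, $\alpha_j(x)<1$, $d(x,y)\le2000r_j$, and $i\in\{j,j+1\}$. Each of the balls $B(x,3000r_j)$ and $B(y,3000r_i)$ contains $B(y,r_j)$ and is contained in $B(x,10^4r_j)$. By \eqref{eq:AlmostMin} and \eqref{eq:Flat},
\[
\int_{B(y,r_j)}\big[\dist(\pi(u),W_j(x))+\dist(\pi(u),W_i(y))\big]\,d\mu(u)\lesssim\alpha_j(x)\,r_j^{k+1}.
\]
By \eqref{eq:AlmostIsom}, Lemma \ref{l:Planes} applies in $B(y,r_j)$. Together with \eqref{eq:Delta}, it gives
\begin{equation}\label{eq:Coherent}
\Delta_{\pi(x),r_j}(W_j(x),W_i(y))\le C_1\alpha_j(x)
\end{equation}
for a constant $1\le C_1\lesssim1$.

Next we choose the set. Put $a_j:=C_1\alpha_j$, $M:=C_1^2M_0$, and $Z_j:=\{x\in G:a_j(x)>\delta\}$. Then $\sum_ja_j^2\le M$ on $G$, so each point lies in at most $M/\delta^2$ of the sets $Z_j$. Moreover, $\alpha_j<1$ on $G\setminus Z_j$. Lemma \ref{l:Coloring} gives a set $F\subset G$ which satisfies \eqref{eq:Gap} and has $\mu(F)\ge cR^k$, with $c>0$ independent of $x_0$ and $R$.

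Given distinct $x,y\in F$, choose $j\ge0$ with $r_{j+1}<d(x,y)\le r_j$. By \eqref{eq:Gap}, we may assume that $x\notin Z_j$. Since $\varepsilon r_j\le\frac12r_{j+1}<\frac12d(x,y)$, inequality \eqref{eq:AlmostIsom} shows that
\begin{equation}\label{eq:PiBiLip}
\tfrac12d(x,y)\le|\pi(x)-\pi(y)|\le d(x,y),\qquad x,y\in F.
\end{equation}

In particular, $\pi$ is injective on $F$, and we may attach $a_j(x)$ and $W_j(x)$ to the point $\pi(x)$. With these data, $\pi(F)$ satisfies the hypotheses of Theorem \ref{t:Embedding}. Indeed, (i) was noted above, (ii) follows from \eqref{eq:PiBiLip} and \eqref{eq:Coherent}, and (iii) follows from \eqref{eq:PiBiLip} and \eqref{eq:Gap}. Let $g:\pi(F)\to\R^k$ be the resulting $\Lambda$-bi-Lipschitz map, translated so that its image contains $0$. Then $\Lambda^{-1}g\circ\pi$ maps $F$ bijectively onto a set $A\subset B^k(0,R)$. Its inverse $f$ is $2\Lambda^2$-bi-Lipschitz, and $f(A)=F\subset E\cap B(x_0,R)$ has measure at least $cR^k$.
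\end{proof}

\begin{remark}
The weak geometric lemma was applied with a single value of $\eta$, and only to obtain \eqref{eq:AlmostIsom}. For a $k$-regular set in $\R^m$, with $\pi$ replaced by the identity, \eqref{eq:AlmostIsom} is trivial. The same proof therefore gives the theorem of David and Semmes \cite{DS91} that the geometric lemma for the $L^1$-based $\beta$-numbers implies big pieces of bi-Lipschitz images.
\end{remark}

\section{Proof of the embedding theorem}\label{s:Embedding}

It remains to prove Theorem \ref{t:Embedding}. In this section, implicit constants depend only on $m$. In particular, they do not depend on $\delta$, which is chosen in Step 3.

We may assume that $F$ is finite and has at least two points. Indeed, the hypotheses pass to subsets, and a $\Lambda$-bi-Lipschitz map from a subset of $F$ into $\R^k$ can be translated to take values in $B^k(0,\Lambda R)$. For each pair of points of $F$, the bi-Lipschitz inequalities define a closed subset of the compact space $B^k(0,\Lambda R)^F$. By the finite case, these closed sets have the finite intersection property, and so they have a common element.

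\subsection{Step 1: Constructing the map}
Choose sets $X_0\subset X_1\subset\cdots\subset F$ such that $X_j$ is a maximal subset of $F$ with mutual distances greater than $r_j$. Every point of $F$ is within distance $r_j$ of $X_j$, and $X_0$ is a single point. On $U_j:=\{z\in\R^m:\dist(z,F)\le r_j\}$, define the partition of unity
\[
\varphi_{j,p}:=\frac{\psi_{j,p}}{\sum_{q\in X_j}\psi_{j,q}},\qquad\text{where }\psi_{j,p}(z):=\max\{3r_j-|z-p|,0\},\quad p\in X_j.
\]
The denominator is at least $r_j$ on $U_j$. The functions $\psi_{j,p}$ are $1$-Lipschitz, and at most $7^m$ of them are nonzero at any point. Hence
\begin{equation}\label{eq:Partition}
\sum_{p\in X_j}|\varphi_{j,p}(z)-\varphi_{j,p}(w)|\lesssim\frac{|z-w|}{r_j},\qquad z,w\in U_j.
\end{equation}

Call $p\in X_j$ \emph{$j$-isolated} if $\diam(F\cap B^m(p,500r_j))\le r_{j+1}$. For such $p$, choose an isometry $I_{j,p}$ of $W_{j+1}(p)$ onto $W_j(p)$ which sends $P_{W_{j+1}(p)}(p)$ to $P_{W_j(p)}(p)$. For $p\in X_j$, set
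\[
T_{j,p}:=\begin{cases}
I_{j,p}\circ P_{W_{j+1}(p)}&\text{if $p$ is $j$-isolated},\\
P_{W_j(p)}&\text{otherwise}.
\end{cases}
\]
In both cases, $T_{j,p}:\R^m\to W_j(p)$ is $1$-Lipschitz and $|T_{j,p}(p)-p|\le r_j$.

Fix $J$ so large that $|x-y|>200r_{J-1}$ for all distinct $x,y\in F$. Define maps $f_J,f_{J-1},\ldots,f_0$ on $F$ by
\[
f_J(x):=x,\qquad f_j:=\sigma_j\circ f_{j+1},\qquad\text{where }\sigma_j(z):=\sum_{p\in X_j}\varphi_{j,p}(z)\,T_{j,p}(z).
\]
We check by downward induction that these maps are well defined and that
\begin{equation}\label{eq:Displacement}
|f_j(x)-x|\le8r_j,\qquad x\in F,\ 0\le j\le J.
\end{equation}
If this holds for $j+1$, then $z:=f_{j+1}(x)$ satisfies $|z-x|\le r_j$, so $z\in U_j$. If $\varphi_{j,p}(z)>0$, then $|z-p|\le3r_j$, and hence $|p-x|\le4r_j$ and $|T_{j,p}(z)-p|\le4r_j$. Thus
\begin{equation}\label{eq:Active}
\varphi_{j,p}(f_{j+1}(x))>0\quad\Longrightarrow\quad|p-x|\le4r_j\ \text{ and }\ T_{j,p}(f_{j+1}(x))\in W_j(p)\cap B^m(x,8r_j).
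\end{equation}
Since $f_j(x)$ is a convex combination of these points $T_{j,p}(f_{j+1}(x))$, we get \eqref{eq:Displacement} for $j$.

As $X_0$ is a single point, $f_0$ takes its values in a single $k$-plane. It therefore suffices to show that $f_0$ is $\Lambda$-bi-Lipschitz.

\subsection{Step 2: The distortion at one scale}
Fix distinct $x,y\in F$, and let $\ell$ be the largest integer with $|x-y|\le200r_\ell$. Then $0\le\ell\le J-2$. For $0\le j\le J$, pick $p_j\in X_j\cap B^m(x,r_j)$ and write
\[
v_j:=f_j(x)-f_j(y),\qquad\Pi_j:=L_{W_j(p_j)},\qquad b_j:=\min\{a_j(x),\delta\}.
\]
The first estimate below says that $\sigma_j$ makes the difference of the two points almost parallel to $W_j(p_j)$. The second says that the length of an almost parallel difference changes only to second order.

\begin{lemma}\label{l:OneScale}
For $0\le j\le\ell$,
\begin{align}
|\Pi_jv_j|&\lesssim b_j|v_{j+1}|,\label{eq:Tilt}\\
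\big||v_j|^2-|v_{j+1}|^2\big|&\lesssim\big(|\Pi_{j+1}v_{j+1}|+b_j|v_{j+1}|\big)^2.\label{eq:Length}
\end{align}
\end{lemma}

\begin{proof}
Write $z:=f_{j+1}(x)$, $w:=f_{j+1}(y)$, and $v:=v_{j+1}=z-w$. Let $S:=F\cap B^m(x,250r_j)$. This set contains $p_j$ and $p_{j+1}$. By \eqref{eq:Active}, it also contains every net point that has positive weight in the sums defining $f_j(x)$, $f_j(y)$, $f_{j+1}(x)$, or $f_{j+1}(y)$.

\smallskip
\emph{Case 1: some $p\in X_j\cap S$ is $j$-isolated.} Since $S\subset B^m(p,500r_j)$, we have $\diam(S)\le r_{j+1}$, and hence $X_j\cap S=X_{j+1}\cap S=\{p\}$. It follows that $p_j=p$, that $z,w\in W_{j+1}(p)$, and that $f_j(x)=I_{j,p}(z)$ and $f_j(y)=I_{j,p}(w)$. So $\Pi_jv_j=0$ and $|v_j|=|v_{j+1}|$.

\smallskip
\emph{Case 2: no point of $X_j\cap S$ is $j$-isolated.} We first find $x'\in F\cap B^m(x,501r_j)$ with $a_j(x')\le b_j$. If $a_j(x)\le\delta$, take $x'=x$. Otherwise $b_j=\delta$. As $p_j$ is not $j$-isolated, $F\cap B^m(p_j,500r_j)$ contains two points whose distance lies in $(r_{j+1},1000r_j]$, and by (iii) one of them serves as $x'$. Since $S\subset B^m(x',1000r_j)$, condition (ii) at $x'$, the triangle inequality, and \eqref{eq:Delta} give
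\begin{equation}\label{eq:AllClose}
\|L_W-L_{W'}\|\le\Delta_{x,r_j}(W,W')\lesssim b_j\quad\text{for all }W,W'\in\{W_j(q),W_{j+1}(q):q\in S\}.
\end{equation}

From now on, $p$ ranges over $X_j\cap S$, and we write $\varphi_p:=\varphi_{j,p}$, $N_p:=N_{W_j(p)}$, and $L_p:=L_{W_j(p)}$. By \eqref{eq:Active} for $y$ and $j+1$, the point $w$ is a convex combination of points $u\in B^m(x,201r_j)$, each of which lies on a plane $W_{j+1}(q)$ with $q\in S$. For such a point, $N_{W_{j+1}(q)}(u)=0$, so \eqref{eq:AllClose} gives $|N_p(u)|\lesssim b_jr_j$. As $N_p$ is affine, also $|N_p(w)|\lesssim b_jr_j$. By \eqref{eq:Partition},
\begin{equation}\label{eq:Error}
\sum_p|\varphi_p(z)-\varphi_p(w)|\,|N_p(w)|\lesssim b_j|v|.
\end{equation}
In the present case, $z-\sigma_j(z)=\sum_p\varphi_p(z)N_p(z)$, and likewise for $w$. Subtracting, we obtain
\begin{equation}\label{eq:Decomposition}
v_j=v-\sum_pe_p,\qquad\text{where }e_p:=\varphi_p(z)L_pv+\big(\varphi_p(z)-\varphi_p(w)\big)N_p(w).
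\end{equation}
By \eqref{eq:AllClose} and \eqref{eq:Error}, we have $|\sum_pe_p-\Pi_jv|\lesssim b_j|v|$, that is, $|v_j-(I-\Pi_j)v|\lesssim b_j|v|$. Applying $\Pi_j$ proves \eqref{eq:Tilt}.

Let $\tau:=|\Pi_{j+1}v|+b_j|v|$. By \eqref{eq:AllClose}, $|L_pv|\lesssim\tau$ for every $p$, and then $\sum_p|e_p|\lesssim\tau$ by \eqref{eq:Error}. The vector $e_p$ is normal to $W_j(p)$, so $\langle v,e_p\rangle=\langle L_pv,e_p\rangle$. Therefore \eqref{eq:Decomposition} yields
\[
\big||v_j|^2-|v|^2\big|\le\Big|\sum_pe_p\Big|^2+2\sum_p|\langle L_pv,e_p\rangle|\lesssim\tau^2,
\]
which is \eqref{eq:Length}.
\end{proof}

\subsection{Step 3: Multiplying the distortions}

\begin{proof}[Proof of Theorem \ref{t:Embedding}]
We keep the notation of Step 2. By the choice of $\ell$, we have $|x-y|>20r_\ell$. For $i\in\{\ell,\ell+1\}$, estimate \eqref{eq:Displacement} gives $|v_i-(x-y)|\le16r_\ell\le\frac45|x-y|$. Hence
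\begin{equation}\label{eq:Start}
\tfrac15|x-y|\le|v_\ell|\le\tfrac95|x-y|\qquad\text{and}\qquad|v_{\ell+1}|\le9|v_\ell|.
\end{equation}
Suppose that $0\le j<\ell$ and $|v_{j+2}|\le9|v_{j+1}|$, as is the case for $j=\ell-1$. Then \eqref{eq:Tilt} for $j+1$ gives $|\Pi_{j+1}v_{j+1}|\lesssim b_{j+1}|v_{j+1}|$. Inserting this in \eqref{eq:Length}, we find a constant $C_2=C_2(m)\ge1$ such that
\begin{equation}\label{eq:Ratio}
\big||v_j|^2-|v_{j+1}|^2\big|\le t_j|v_{j+1}|^2,\qquad\text{where }t_j:=C_2(b_j^2+b_{j+1}^2).
\end{equation}
We now fix $\delta:=(4C_2)^{-1/2}$, so that $t_j\le\frac12$. Then \eqref{eq:Ratio} implies $|v_{j+1}|\le\sqrt2\,|v_j|\le9|v_j|$. By downward induction, \eqref{eq:Ratio} holds for all $0\le j<\ell$.

For $0\le t\le\frac12$ we have $e^{-2t}\le1-t$ and $1+t\le e^{2t}$. So \eqref{eq:Ratio} gives $e^{-t_j}|v_{j+1}|\le|v_j|\le e^{t_j}|v_{j+1}|$. By (i), $\sum_jt_j\le2C_2M$. Multiplying over $0\le j<\ell$ and using \eqref{eq:Start}, we conclude that
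\[
\Lambda^{-1}|x-y|\le|f_0(x)-f_0(y)|\le\Lambda|x-y|,\qquad\text{with }\Lambda:=5e^{2C_2M}.
\]
This proves Theorem \ref{t:Embedding}, and with it Theorem \ref{t:Main}.
\end{proof}

\end{document}
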